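\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\ghat}{\widehat{G}}

\title{A Short Proof of the Spectral Expansion\\ of Random Sum Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be a subset of an abelian group $G$ of order $n$. The faces of the \emph{sum complex} $X_{A,k}$ are the subsets of $G$ with at most $k$ elements, and the $(k+1)$-subsets whose sum lies in $A$. Write $\mu_{k-1}(X_{A,k})$ for the least eigenvalue of its reduced Laplacian in dimension $k-1$. Beit-Aharon and Meshulam proved that this eigenvalue is close to optimal for a random $A$ of logarithmic size. We give a short, self-contained proof of a slightly stronger statement: if $A$ is a random $m$-subset of $G$ and $m\geq 4k^2\epsilon^{-2}\log n$, then
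\[
\Pr\big[\,\mu_{k-1}(X_{A,k})<(1-\epsilon)m\,\big]<\frac{2}{n}.
\]
\end{abstract}

\section{Introduction}
\label{s:intro}

Throughout, $G$ is an abelian group of order $n$, and $1\leq k<n$. A subset $A\subset G$ determines a simplicial complex $X_{A,k}$ on $G$, called a \emph{sum complex}. Every set of at most $k$ vertices is a face, and the remaining faces are the sets of $k+1$ vertices whose sum belongs to $A$.

\medskip
\noindent{\bf Example:} $X_{A,1}$ is the Cayley sum graph of $A$ with its loops removed. Distinct $u,v\in G$ are adjacent when $u+v\in A$.

\medskip
Sum complexes were introduced by Linial, Meshulam and Rosenthal \cite{LMR10}. For $G$ of prime order their homology was computed in \cite{LMR10,M14}; in particular, $\tilde H_{k-1}(X_{A,k};\Com)$ vanishes once $|A|>k$. A quantitative measure of such vanishing is the \emph{spectral gap} $\mu_{k-1}(X_{A,k})$, the least eigenvalue of the reduced Laplacian $L_{k-1}$ (defined in Section \ref{s:lap}). The gap never exceeds $|A|+k$. In analogy with the Alon--Roichman theorem on random Cayley graphs \cite{AR94}, Beit-Aharon and Meshulam showed that random sets of logarithmic size come close to this bound. Logarithms below are natural, and random subsets of a given size are uniformly distributed.

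\begin{theorem}[\cite{BM20}]
\label{t:bm}
Suppose that $\epsilon>0$ and $n>2^{10}k^8\epsilon^{-8}$. For a random $A\subset G$ of size $m=\lceil 4k^2\epsilon^{-2}\log n\rceil$, the probability that $\mu_{k-1}(X_{A,k})<(1-\epsilon)m$ is less than $6/n$.
\end{theorem}

We give a simpler proof, which also makes the lower bound on $n$ unnecessary.

\begin{theorem}
\label{t:main}
Let $\epsilon>0$ and $1\leq m\leq n$. A random $m$-subset $A$ of $G$ satisfies
\[
\Pr\big[\,\mu_{k-1}(X_{A,k})<(1-\epsilon)m\,\big]<2n\exp\left(-\frac{\epsilon^2m}{2k^2}\right).
\]
For $m\geq 4k^2\epsilon^{-2}\log n$ the right hand side is at most $2/n$, so Theorem \ref{t:bm} follows.
\end{theorem}

The idea is to look at the \emph{complement} of $A$. When the two halves of the Laplacian are added, what remains is $|A|$ times the identity plus $k$ terms, one for each coordinate. Each term acts on its coordinate as the sum graph of a translate of $G\setminus A$. The large trivial eigenvalue of this graph has the favorable sign, and so it never has to be projected away.

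\medskip
\noindent{\bf Remarks:}

\noindent
1. Like \cite{BM20}, we bound the gap in terms of character sums and then estimate these sums. There, the first step requires a Hodge decomposition, a Fourier description of $\ker d_{k-2}^*$, a computation with an automorphism of order $k+1$ of $\ghat^k$, and an analysis of Fourier supports. Here all of these are replaced by one identity and the spectrum of one $n\times n$ matrix. For the second step, \cite{BM20} applies a Chernoff bound to independent samples and conditions on their being distinct, which is why $n$ must be large. We treat the random subset directly.

\smallskip
\noindent
2. Varying one vertex of a simplex at a time is the idea behind Garland's method \cite{Garland73}; see also \cite{GW16}. The closest use of it is due to Meshulam \cite{M22}, who proved an analogue of Theorem \ref{t:bm} for balanced Cayley complexes by combining a Hodge decomposition, Garland's estimate for complexes of constant degree, and the matrix Bernstein inequality. Lew \cite{Lew25} gives a form of Garland's estimate for the full Laplacian of an arbitrary complex. Applying these estimates to $X_{A,k}$ produces error terms, since its degrees are not constant and its links are sum graphs with $k-1$ vertices deleted. We use neither Garland's estimate nor the Laplacians of links. Keeping the tuples with repeated vertices, on which cochains vanish, makes the formula exact.

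\medskip
Section \ref{s:lap} contains the identity for the Laplacian, and Section \ref{s:char} turns it into a lower bound on the gap. Theorem \ref{t:main} is proved in Section \ref{s:proof}, and Section \ref{s:con} has some final comments. Apart from linear algebra and Markov's inequality, the proof relies only on the fact that the characters of $G$ form an orthogonal basis of $\Com^G$.

\section{The Laplacian of a Sum Complex}
\label{s:lap}

Let $X=X_{A,k}$. The space $C^j(X)$ consists of the skew-symmetric complex functions on the ordered $j$-simplices of $X$, with $C^{-1}(X)=\Com$. Its inner product is the sum of $\phi\overline{\psi}$ over the $j$-simplices, each counted once. The coboundary $d_j:C^j(X)\to C^{j+1}(X)$ and its adjoint are
\[
d_j\phi(x_0,\ldots,x_{j+1})=\sum_{i=0}^{j+1}(-1)^i\phi(x_0,\ldots,\widehat{x_i},\ldots,x_{j+1}),
\qquad
d_j^*\psi(x)=\sum_y\psi(y,x),
\]
where $y$ runs over the vertices for which $(y,x)$ is an ordered $(j+1)$-simplex. The reduced Laplacian on $C^{k-1}(X)$ is the Hermitian operator
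\[
L_{k-1}=d_{k-2}d_{k-2}^*+d_{k-1}^*d_{k-1}.
\]

We regard $\phi\in C^{k-1}(X)$ as a skew-symmetric function on all of $G^k$, equal to zero on tuples with a repeated entry. For $x\in G^k$ put $s(x)=x_1+\cdots+x_k$, and let $x^{i\to y}$ be the result of replacing $x_i$ by $y$. The next identity is a rearrangement, for sum complexes, of the standard formula for the entries of the Laplacian (see \cite{DR02}).

\begin{proposition}
\label{p:lap}
If $\phi\in C^{k-1}(X)$ and $x\in G^k$ has distinct entries, then
\begin{equation}
\label{e:lap}
L_{k-1}\phi(x)=|A|\,\phi(x)+\sum_{i=1}^k\ \sum_{y:\ y+s(x)\notin A}\phi(x^{i\to y}).
\end{equation}
\end{proposition}

\begin{proof}
By skew-symmetry, $\phi(y,x_1,\ldots,\widehat{x_i},\ldots,x_k)=(-1)^{i-1}\phi(x^{i\to y})$. Hence
\begin{equation}
\label{e:down}
d_{k-2}d_{k-2}^*\phi(x)=\sum_{y\in G}\ \sum_{i=1}^k\phi(x^{i\to y}),
\end{equation}
and similarly
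\begin{equation}
\label{e:up}
d_{k-1}^*d_{k-1}\phi(x)=\sum_{y:\ y+s(x)\in A}\Big(\phi(x)-\sum_{i=1}^k\phi(x^{i\to y})\Big).
\end{equation}
Indeed, the bracket equals $d_{k-1}\phi(y,x)$ when $y\notin\{x_1,\ldots,x_k\}$. When $y=x_j$ it is zero, because the term $i=j$ cancels $\phi(x)$ and the other terms vanish. The outer sum in (\ref{e:up}) has exactly $|A|$ terms, so adding (\ref{e:down}) and (\ref{e:up}) gives (\ref{e:lap}).
\end{proof}

\section{Characters and Spectral Gaps}
\label{s:char}

Let $\ghat_+$ be the set of the $n-1$ nontrivial characters of $G$, and put
\[
\eta(A)=\sum_{a\in A}\eta(a),\qquad \nu(A)=\max_{\eta\in\ghat_+}|\eta(A)|.
\]
In this section we give a new proof of the following bound, which is Theorem 3.1 of \cite{BM20}.

\begin{theorem}
\label{t:gap}
Every $A\subset G$ satisfies $\mu_{k-1}(X_{A,k})\geq |A|-k\,\nu(A)$.
\end{theorem}

Besides (\ref{e:lap}) we need only the familiar computation of the spectrum of a sum graph (see \cite{Chung89,AABL12}).

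\begin{claim}
\label{c:sum}
For all $c\in G$ and $f:G\to\Com$,
\[
\sum_{u,y:\ u+y+c\notin A}f(y)\overline{f(u)}\ \geq\ -\nu(A)\sum_{u\in G}|f(u)|^2.
\]
\end{claim}

\begin{proof}
The left hand side is the Hermitian form of the real symmetric matrix $M$ whose $(u,y)$ entry is $1$ if $u+y+c\notin A$, and $0$ otherwise. On the constants, $M$ has the eigenvalue $n-|A|\geq0$. Their orthogonal complement has the orthogonal basis $\ghat_+$, and each $\eta\in\ghat_+$ sums to zero over $G$, so
\[
M\eta(u)=\sum_{b\notin A}\eta(b-c-u)=-\eta(A)\,\overline{\eta(c)}\cdot\overline{\eta(u)}.
\]
Thus $M$ permutes this basis, up to scalars of modulus at most $\nu(A)$. Its norm on the complement is therefore at most $\nu(A)$, and no eigenvalue of $M$ is below $-\nu(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gap}]
Let $L_{k-1}\phi=\mu\phi$ with $\phi\neq0$. Multiply (\ref{e:lap}) by $\overline{\phi(x)}$ and sum over $x$. Tuples with a repeated entry may be included, as $\phi$ vanishes on them. This gives
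\[
(\mu-|A|)\sum_{x\in G^k}|\phi(x)|^2=\sum_{i=1}^k\Big(\sum_{x\in G^k}\ \sum_{y:\ y+s(x)\notin A}\phi(x^{i\to y})\overline{\phi(x)}\Big).
\]
In the $i$-th bracket, fix the coordinates $x_j$ with $j\neq i$, and apply Claim \ref{c:sum} with $c=\sum_{j\neq i}x_j$ and $f(u)=\phi(x^{i\to u})$. Summing over the fixed coordinates shows that the bracket is at least $-\nu(A)\sum_x|\phi(x)|^2$. Hence $\mu-|A|\geq-k\,\nu(A)$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:proof}

Let $A$ be a random $m$-subset of $G$ and put $t=\epsilon/k$. By Theorem \ref{t:gap}, the event $\mu_{k-1}(X_{A,k})<(1-\epsilon)m$ forces $|\eta(A)|>tm$ for one of the $n-1$ characters $\eta\in\ghat_+$. By the union bound, it suffices to prove the following.

\begin{proposition}
\label{p:tail}
For every $\eta\in\ghat_+$ and $t>0$,
\[
\Pr\big[\,|\eta(A)|>tm\,\big]\leq 2e^{-t^2m/2}.
\]
\end{proposition}

Inequalities of this kind for sampling without replacement go back to Hoeffding \cite{Hoeffding63} and Serfling \cite{Serfling74}; see \cite{Schneider16} for vector valued versions. The use of the hyperbolic cosine of the norm is taken from Pinelis \cite{Pinelis94}. It handles complex summands with no loss in the exponent. Sampling without replacement only helps, since it pulls the partial sums towards the origin.

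\begin{proof}
Draw the elements $a_1,\ldots,a_m$ of $A$ one at a time, and let $S_j=\eta(a_1)+\cdots+\eta(a_j)$, with $S_0=0$. For $0\leq j<m$, condition on $a_1,\ldots,a_j$ and write $S_j=r\theta$, where $r\geq0$ and $|\theta|=1$. Let $\xi=\mathrm{Re}\big(\overline{\theta}\,\eta(a_{j+1})\big)\in[-1,1]$. The values of $\eta$ on the $n-j$ unused elements add up to $-S_j$, so $\xi$ has conditional mean $-r/(n-j)\leq0$. Moreover
\[
|S_{j+1}|^2=r^2+1+2r\xi=\tfrac{1+\xi}{2}\,(r+1)^2+\tfrac{1-\xi}{2}\,(r-1)^2.
\]
The function $v\mapsto\cosh(t\sqrt v)$ is convex on $[0,\infty)$, being a power series in $v$ with positive coefficients. Therefore
\begin{align*}
\cosh(t|S_{j+1}|)&\leq\tfrac{1+\xi}{2}\cosh(tr+t)+\tfrac{1-\xi}{2}\cosh(tr-t)\\
&=\cosh(tr)\cosh t+\xi\sinh(tr)\sinh t.
\end{align*}
The last term has nonpositive conditional mean, so $\Ex\cosh(t|S_{j+1}|)\leq\cosh t\cdot\Ex\cosh(t|S_j|)$. It follows that $\Ex\cosh(t|\eta(A)|)\leq(\cosh t)^m\leq e^{t^2m/2}$, and Markov's inequality gives
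\[
\Pr\big[\,|\eta(A)|>tm\,\big]\leq\frac{e^{t^2m/2}}{\cosh(t^2m)}\leq2e^{-t^2m/2}.\qedhere
\]
\end{proof}

\section{Concluding Remarks}
\label{s:con}

The identity (\ref{e:lap}) reduces the spectral gap of a sum complex, in any dimension, to the spectrum of a sum graph. We end with a consequence of the proof and a question.

\begin{itemize}
\item
The argument is two-sided on the $L_{k-1}$-invariant subspace $\ker d_{k-2}^*$. For $\phi$ in this subspace, every function $f$ in the proof of Theorem \ref{t:gap} is orthogonal to the constants, so only the bound on the norm of $M$ is used. All eigenvalues of $L_{k-1}$ on $\ker d_{k-2}^*$ therefore lie within $k\,\nu(A)$ of $|A|$. For $m\geq4k^2\epsilon^{-2}\log n$, they all lie in $[(1-\epsilon)m,(1+\epsilon)m]$ with probability greater than $1-2/n$.

\item
The factor $k^2$ in the size of $A$ arises because the $k$ coordinate directions are estimated separately, each by its worst case. How far can it be reduced by an equally elementary argument?
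\end{itemize}

\end{document}
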